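\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\snr}{{\rm snr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bLam}{\mathbf{\Lambda}}

\begin{document}

\title{SINR Distribution and Maximum Sum Rate of MIMO MMSE Receivers: An Exact Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies multiple-input multiple-output (MIMO) systems with linear minimum mean-squared error (MMSE) receivers and finitely many antennas. McKay, Collings and Tulino expressed the equal-power sum rate of these systems through ergodic mutual informations. We obtain the entire distribution of each output signal to interference plus noise ratio (SINR), for every right-unitarily invariant fading law with arbitrary transmit correlation and arbitrary linear precoding. Its tail is an explicit mixture of zero-forcing tails. From this we derive converse results that hold at every signal to noise ratio. Statistical eigenbeamforming maximizes the ergodic sum rate over all linear precoders. For Rayleigh fading with any receive correlation, and for multiple-scattering and Jacobi fading, every optimal precoder in the absence of transmit correlation divides the power equally among orthogonal beams. The McKay--Collings--Tulino formula, maximized over the number of active antennas, is therefore the exact optimum.
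\end{abstract}

\section{Introduction}

For multiple-input multiple-output (MIMO) links with optimal receivers, the best use of statistical channel knowledge is well understood. Equal power is optimal in independent and identically distributed (i.i.d.) Rayleigh fading \cite{telatar}, and the eigenvectors of the transmit correlation matrix are the optimal directions in correlated fading \cite{jafar}. These results rest on the ergodic mutual information being a concave function of the input covariance. The sum rate of the much simpler linear minimum mean-squared error (MMSE) receiver is not concave in the powers, and it is not even determined by the input covariance.

The basic finite-dimensional result for this receiver is due to McKay, Collings and Tulino \cite[Theorem 1]{mct}. They showed that the equal-power sum rate is a difference of ergodic mutual informations. Their identity holds for any fading law and avoids the distribution of the signal to interference plus noise ratio (SINR). It leaves two questions unanswered: what that distribution is, and whether another linear transmitter can do better.

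On the first question, the exact distribution is known for i.i.d.\ Rayleigh fading with unequal powers \cite{gao} and for Rayleigh fading without receive correlation \cite{kiessling}. Large-array approximations allowing receive correlation were given in \cite{moustakas}. The most general exact result we know is that of Kieburg, Akemann, Alfano and Caire \cite{kieburg}, for invariant polynomial ensembles with at least as many receive as transmit antennas. Their MMSE analysis assumes equal powers and no transmit correlation, and they leave the correlated case for future work.

On the second question, the closest work is that of Artigue and Loubaton \cite{artigue}. For correlated Rayleigh fading, they maximized a large-array \emph{approximation} of the sum rate and showed that its maximizer uses the transmit eigenvectors. Large-system analysis also indicates that it can pay to activate only some of the antennas \cite{verdu,artigue}. We know of no earlier proof of either structure for the true sum rate at all array sizes and signal to noise ratios (SNRs).

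In this paper, we answer the first question for every right-unitarily invariant fading law, with any transmit correlation, precoder and antenna numbers (Theorem \ref{th:dist}). No density or determinantal structure is assumed. The key observation is that, at each SINR threshold, the MMSE receiver has the same outage probability as a zero-forcing (ZF) receiver which faces a \emph{random subset} of the interferers.

We then turn to the second question. Eigenbeamforming is exactly optimal throughout the same class (Theorem \ref{th:dir}). Without transmit correlation, and under a monotonicity condition on the ZF gains, the optimal nonzero powers are all equal (Theorem \ref{th:power}). We verify the condition for the standard fading models. For these, the achievable rate of \cite[Corollary 1]{mct} acquires a matching converse.

Section \ref{sec:model} sets out the model and Section \ref{sec:general} states the general results. Section \ref{sec:fading} applies them to specific channels, and Section \ref{sec:end} concludes. The longer proofs are in the appendices.

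\section{Signal Model and Achievable Sum Rate}\label{sec:model}

A transmitter with $N_t$ antennas sends $L$ streams to a receiver with $N_r$ antennas according to
\begin{align}
\mathbf{y}=\mathbf{H}\bF\mathbf{x}+\mathbf{n},\qquad \mathbf{H}=\bG\bSig^{1/2}.
\end{align}
Here $\mathbf{x}\sim\mathcal{CN}(\mathbf{0},\bI_L)$ and $\mathbf{n}\sim\mathcal{CN}(\mathbf{0},\bI_{N_r})$. The $N_t\times L$ precoder $\bF$ is deterministic, with ${\rm tr}(\bF^\dagger\bF)\le\snr$, and $L$ may exceed $N_t$. The transmit correlation matrix $\bSig$ is positive definite, with eigenvalues $\sigma_1\ge\dots\ge\sigma_{N_t}$ and orthonormal eigenvectors $\boldsymbol{\xi}_j$.

The $N_r\times N_t$ fading matrix $\bG=[\bg_1,\dots,\bg_{N_t}]$ is known to the receiver and satisfies $0<E\|\bg_1\|^2<\infty$. We assume throughout that it is \emph{right-unitarily invariant}: $\bG\mathbf{U}$ has the law of $\bG$ for every fixed unitary $\mathbf{U}$.

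The MMSE filter maximizes each output SINR among linear filters. With separate decoding of the streams, the SINRs and the sum rate in nats are
\begin{align}
\gamma_i=\frac{1}{[(\bI_L+\bF^\dagger\mathbf{H}^\dagger\mathbf{H}\bF)^{-1}]_{i,i}}-1,\qquad
I^{\rm mmse}(\bF)=\sum_{i=1}^LE[\ln(1+\gamma_i)].
\end{align}
We write $C^{\rm mmse}$ for the supremum of $I^{\rm mmse}(\bF)$ over all $L$ and all admissible $\bF$.

For $\bSig=\bI$, let $I_k$ be the sum rate when $k$ antennas each carry one stream of power $\snr/k$. By \cite[Corollary 1]{mct}, whose proof needs only exchangeable columns,
\begin{align}\label{eq:mct}
I_k=k\Big(I^{\rm opt}(\snr,N_r,k)-I^{\rm opt}\big(\tfrac{k-1}{k}\snr,N_r,k-1\big)\Big),
\end{align}
where $I^{\rm opt}(\snr,N_r,k)=E\ln\det(\bI+\frac{\snr}{k}\sum_{j\le k}\bg_j\bg_j^\dagger)$ and $I^{\rm opt}(\cdot,N_r,0)=0$.

\section{General Framework for the SINR and the Sum Rate}\label{sec:general}

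For $0\le b<N_t$, let $Z_b$ be the squared distance from $\bg_1$ to the span of $\bg_2,\dots,\bg_{b+1}$. This is the ZF gain against $b$ interferers. The fading law will enter only through the tails
\begin{align}
\Phi_b(t)=\Pr(Z_b>t),\qquad t>0,
\end{align}
which are nonincreasing in $b$.

Let $\bS=\bF^\dagger\bSig\bF$ have nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_\ell$ and orthonormal eigenvectors $\mathbf{u}_1,\dots,\mathbf{u}_\ell$. Put
\begin{align}
w_{ij}=|(\mathbf{u}_j)_i|^2,\qquad m_i(t)=[(\bI_L+t\bS)^{-1}]_{i,i}.
\end{align}
For each $t>0$, let $B_1,\dots,B_\ell$ be independent Bernoulli variables with means $\lambda_jt/(1+\lambda_jt)$, let $K=\sum_jB_j$, and define
\begin{align}\label{eq:Pj}
P_j(t)=E[\Phi_{K-B_j}(t)]
=\frac{\sum_{b=0}^{\ell-1}e_b\big((\lambda_k)_{k\ne j}\big)\,t^b\,\Phi_b(t)}{\prod_{k\ne j}(1+\lambda_kt)},
\end{align}
where $e_b$ is the elementary symmetric polynomial of degree $b$.

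\subsection{Exact Characterization}

The following lemma reduces regularized interference suppression to zero forcing.

\begin{lemma}\label{le:mix}
Let $\ell\le N_t$ and $d_2,\dots,d_\ell\in[0,\infty]$, and set
\begin{align}\label{eq:T}
T=\min_{x_2,\dots,x_\ell\in\mathbb{C}}\Big\{\Big\|\bg_1+\sum_{k=2}^\ell x_k\bg_k\Big\|^2+\sum_{k=2}^\ell d_k|x_k|^2\Big\},
\end{align}
where $d_k=\infty$ forces $x_k=0$. For every $t>0$ we have $\Pr(T>t)=E[\Phi_{\tilde K}(t)]$, where $\tilde K$ is a sum of independent Bernoulli variables with means $t/(t+d_k)$, $2\le k\le\ell$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:dist}.
\end{IEEEproof}

For positive $d_k$, we have $T=\bg_1^\dagger(\bI+\sum_k\bg_k\bg_k^\dagger/d_k)^{-1}\bg_1$, the SINR of a unit-power stream against interferers of powers $1/d_k$. Transmit correlation and precoding couple the streams, but add only one further layer of mixing.

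\begin{theorem}\label{th:dist}
For every stream with $[\bS]_{i,i}>0$ and every $t>0$,
\begin{align}\label{eq:dist}
\Pr\Big(\gamma_i>\frac{1}{m_i(t)}-1\Big)
=\frac{\sum_{j=1}^\ell w_{ij}\lambda_j(1+\lambda_jt)^{-2}P_j(t)}{\sum_{j=1}^\ell w_{ij}\lambda_j(1+\lambda_jt)^{-2}}.
\end{align}
As $t$ increases, the threshold rises continuously from $0$ to a limit, possibly infinite, which $\gamma_i$ never reaches. Hence (\ref{eq:dist}) determines the distribution of $\gamma_i$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:dist}.
\end{IEEEproof}

\begin{corollary}\label{co:rate}
For every precoder,
\begin{align}\label{eq:rate}
I^{\rm mmse}(\bF)=\int_0^\infty\sum_{i=1}^L\frac{1}{m_i(t)}\sum_{j=1}^\ell\frac{w_{ij}\lambda_jP_j(t)}{(1+\lambda_jt)^2}\,{\rm d}t .
\end{align}
If $\bS$ is diagonal, this equals
\begin{align}\label{eq:J}
J(\lambda_1,\dots,\lambda_\ell):=\int_0^\infty\sum_{j=1}^\ell\frac{\lambda_jP_j(t)}{1+\lambda_jt}\,{\rm d}t
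=\int_0^\infty E[K\Phi_{K-1}(t)]\,\frac{{\rm d}t}{t},
\end{align}
where $K\Phi_{K-1}$ is read as $0$ when $K=0$. For every precoder, the optimal receiver achieves
\begin{align}\label{eq:opt}
E\ln\det(\bI+\mathbf{H}\bF\bF^\dagger\mathbf{H}^\dagger)=\int_0^\infty E\Big[\sum_{b=0}^{K-1}\Phi_b(t)\Big]\frac{{\rm d}t}{t}.
\end{align}
\end{corollary}
\begin{IEEEproof}
The denominator of (\ref{eq:dist}) is $-m_i'(t)$. Integrating (\ref{eq:dist}) against $-m_i'(t)/m_i(t)$ therefore gives $E\ln(1+\gamma_i)$, and (\ref{eq:rate}) follows. In the diagonal case, the stream with gain $\lambda_j$ contributes $\int_0^\infty E[B_j\Phi_{K-B_j}(t)]\,{\rm d}t/t$, which sums to (\ref{eq:J}).

By invariance, the left side of (\ref{eq:opt}) depends only on the $\lambda_j$, so we may take $\bS$ diagonal. By the chain rule it is the sum over $j$ of the rate of stream $j$ when only streams $1,\dots,j$ are present. Finally, $\sum_jB_j\Phi_{B_1+\dots+B_{j-1}}=\sum_{b<K}\Phi_b$.
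\end{IEEEproof}

The function $J$ is finite, symmetric and continuous, and zero arguments may be added freely. Note that $K\Phi_{K-1}$ is the sum over $j$ of the decrease in $\sum_{b<K}\Phi_b$ when $B_j$ is deleted. For diagonal $\bS$, the identity of \cite{mct} thus already holds between the integrands of (\ref{eq:J}) and (\ref{eq:opt}).

\subsection{Optimal Transmit Directions}

\begin{theorem}\label{th:dir}
Every precoder satisfies $I^{\rm mmse}(\bF)\le J(\lambda_1,\dots,\lambda_\ell)$, with equality if and only if $\bS$ is diagonal. Moreover,
\begin{align}\label{eq:dir}
C^{\rm mmse}=\max\Big\{J(\sigma_1p_1,\dots,\sigma_{N_t}p_{N_t}):\ p_j\ge0,\ \sum_jp_j\le\snr\Big\},
\end{align}
and the maximum is attained by $\bF=[\sqrt{p_1}\,\boldsymbol{\xi}_1,\dots,\sqrt{p_{N_t}}\,\boldsymbol{\xi}_{N_t}]$ for a maximizing $(p_j)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:dir}.
\end{IEEEproof}

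The eigenvector structure found in \cite{artigue} for the large-array approximation thus holds for the true rate, and it does not require Gaussian fading. There is also no gain from using more than $N_t$ streams.

\subsection{Optimal Power Allocation}

Although (\ref{eq:dir}) is not a concave problem, it can be solved for $\bSig=\bI$ under the following condition.

\begin{definition}\label{de:reg}
The matrix $\bG$ is \emph{regular} if it has almost surely constant rank $n$, the tails $\Phi_0,\dots,\Phi_{n-1}$ are positive exactly on a common interval $(0,t^*)$ with $t^*\le\infty$, and on that interval the ratios $\eta_b(t)=\Phi_b(t)/\Phi_{b-1}(t)$, $1\le b<n$, satisfy:
\begin{itemize}
\item[] (R1) $\eta_b(t)$ is nonincreasing in $b$;
\item[] (R2) $\eta_b(t)$ is nonincreasing in $t$;
\item[] (R3) $t\,\eta_b(t)$ is nondecreasing in $t$.
\end{itemize}
\end{definition}

By invariance, constant rank $n$ implies that almost surely $Z_b>0$ for $b<n$ and $Z_b=0$ for $b\ge n$. All the channels of Section \ref{sec:fading} are regular.

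\begin{theorem}\label{th:power}
Let $\bSig=\bI$ and let $\bG$ be regular. At every SNR,
\begin{align}\label{eq:cap}
C^{\rm mmse}=\max_{1\le k\le N_t}I_k,
\end{align}
with $I_k$ given by (\ref{eq:mct}). A precoder is optimal if and only if, for some $k$ attaining (\ref{eq:cap}), it has $k$ orthogonal columns of squared norm $\snr/k$ and its other columns are zero.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:power}.
\end{IEEEproof}

The search over precoders is thereby reduced to comparing $N_t$ numbers. By (\ref{eq:J}), each is a single integral:
\begin{align}\label{eq:Ik}
I_k=\snr\int_0^\infty\Big(1+\frac{\snr\,t}{k}\Big)^{-k}\,\sum_{b=0}^{k-1}\binom{k-1}{b}\Big(\frac{\snr\,t}{k}\Big)^b\Phi_b(t)\,{\rm d}t .
\end{align}

\subsection{High and Low SNR Characterization}

\begin{corollary}\label{co:snr}
In the setting of Theorem \ref{th:power}, the unique optimal number of streams is $n$ at all sufficiently high SNRs. If $n\ge2$ and $E[Z_0^2]<\infty$, it is $N_t$ at all sufficiently low SNRs.
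\end{corollary}
\begin{IEEEproof}
For $k\le n$, each SINR lies between ZF and interference-free values, so
\[
E\ln(1+\snr Z_{k-1}/k)\le I_k/k\le E\ln(1+\snr Z_0/k).
\]
Fatou's lemma and Jensen's inequality give $I_k/\ln\snr\to k$ as $\snr\to\infty$. For $k>n$, (\ref{eq:J}) gives $I_k\le n\int_0^\infty\Pr(1\le K\le k-1)\,{\rm d}t/t$. This bound is finite and independent of $\snr$.

As $\snr\to0$, the integrand of (\ref{eq:Ik}) differs from $\Phi_0(t)$ by at most $\snr\,t\,\Phi_0(t)$. Dominated convergence gives
\[
I_k=\snr\,E[Z_0]-\frac{\snr^2}{2}\Big(E[Z_0^2]-\frac{k-1}{k}E[Z_1^2]\Big)+o(\snr^2),
\]
and $E[Z_1^2]>0$ when $n\ge2$.
\end{IEEEproof}

Under these hypotheses, the equal-power rate studied in \cite{mct} is exactly optimal on an interval of low SNRs. When $n=N_t$, it is also exactly optimal on an interval of high SNRs.

\section{MIMO MMSE Receivers in Fading Channels}\label{sec:fading}

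To apply Theorems \ref{th:dist} and \ref{th:dir} to a fading law we need only its tails $\Phi_b$. To apply Theorem \ref{th:power} we must also check regularity.

\subsection{Uncorrelated Rayleigh Fading}

\begin{proposition}\label{pr:iid}
If $\bG$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, then it is regular with $n=\min(N_r,N_t)$, and
\begin{align}
\Phi_b(t)=e^{-t}\sum_{h=0}^{N_r-1-b}\frac{t^h}{h!},\qquad b<n.
\end{align}
\end{proposition}
\begin{IEEEproof}
Take $\mathbf{R}=\bI$ in Proposition \ref{pr:corr} below.
\end{IEEEproof}

With these tails and diagonal $\bS$, (\ref{eq:dist}) reduces to the formula of Gao, Smith and Clark \cite{gao}. Each $I_k$ in (\ref{eq:cap}) has the closed form of \cite[Proposition 1]{mct}.

The maximization over $k$ matters even for square arrays. As $N_r\to\infty$ with $k/N_r\to\beta$, it is known \cite{verdu} that $I_k/N_r\to\beta\ln(1+\gamma)$, where $\gamma>0$ solves $\beta\gamma\,(1+\snr/(1+\gamma))=\snr$. At $20$ dB, the limit is $3.39$ bits per receive antenna for $\beta=1$ and $3.91$ bits for $\beta=3/4$.

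\subsection{Correlated Rayleigh Fading}

Let the columns of $\bG$ be independent $\mathcal{CN}(\mathbf{0},\mathbf{R})$ vectors, where $\mathbf{R}$ is positive definite with eigenvalues $1/a_1,\dots,1/a_{N_r}$. Then $\mathbf{H}$ follows the separable model with correlation at both ends. Let $f_j$ be the convolution on $t>0$ of $e^{-a_1t},\dots,e^{-a_jt}$. For distinct eigenvalues,
\[
f_j(t)=\sum_{i\le j}\frac{e^{-a_it}}{\prod_{k\le j,\,k\ne i}(a_k-a_i)}.
\]

\begin{proposition}\label{pr:corr}
For every $\mathbf{R}$, the matrix $\bG$ is regular with $n=\min(N_r,N_t)$, and
\begin{align}\label{eq:corr}
\Phi_b(t)=\frac{b!}{t^b}\sum_{j=b}^{N_r-1}e_{j-b}(a_1,\dots,a_j)\,f_{j+1}(t),\qquad b<n.
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{ap:corr}.
\end{IEEEproof}

Together, (\ref{eq:dist}) and (\ref{eq:corr}) give the SINR distribution in elementary functions of $t$, for any $\mathbf{R}$, $\bSig$ and $\bF$.

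\subsection{Multiple-Scattering and Jacobi Fading}

Let $\bG=\bG_1\cdots\bG_M$ with independent factors, where $\bG_l$ is $n_{l-1}\times n_l$, $n_0=N_r$ and $n_M=N_t$. Each factor either has i.i.d.\ $\mathcal{CN}(0,1)$ entries or is a corner of a Haar unitary matrix of order $r_l$, with $r_l>n_{l-1}$ and $r_l\ge n_l$. This class contains keyhole channels, multiple-scattering channels and the Jacobi model of optical fibers.

\begin{proposition}\label{pr:prod}
The product $\bG$ is regular with $n=\min_ln_l$. For $b<n$, the gain $Z_b$ is distributed as a product of $M$ independent variables. The $l$th is ${\rm Gamma}(n_{l-1}-b,1)$ for a Gaussian factor and ${\rm Beta}(n_{l-1}-b,\,r_l-n_{l-1})$ for a unitary corner.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{ap:prod}.
\end{IEEEproof}

The ZF distributions here are known (see \cite{kieburg}). Inserting them in Theorem \ref{th:dist} settles the transmit-correlated MMSE case left open there.

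\section{Concluding Remarks}\label{sec:end}

We expressed the MMSE SINR distribution as a mixture of ZF distributions, for all right-unitarily invariant fading laws and all linear precoders. This gave the optimal transmit directions in general. For regular channels without transmit correlation, it also gave the maximum sum rate and every precoder that attains it.

The identity of \cite{mct} remains more general in one respect: it needs no invariance, and so covers Rician fading with a fixed line-of-sight direction, which we do not treat. With transmit correlation, (\ref{eq:dir}) still requires an optimization over $N_t$ powers. Our converses concern Gaussian streams and a fixed memoryless precoder.

\appendices

\section{Proof of Lemma \ref{le:mix} and Theorem \ref{th:dist}}\label{ap:dist}

\emph{Proof of Lemma \ref{le:mix}.} Fix $t>0$ and $d_3,\dots,d_\ell$, and write $d=d_2$. Minimizing
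\[
\Big\|\sum_{k=1}^\ell x_k\bg_k\Big\|^2+\sum_{k\ge3}d_k|x_k|^2
\]
over $x_3,\dots,x_\ell$ leaves a positive semidefinite Hermitian form in $(x_1,x_2)$, with $2\times2$ matrix $\mathbf{A}$. Multiplying $[\bg_1,\bg_2]$ on the right by a unitary matrix conjugates $\mathbf{A}$ and preserves the law of $\bG$. So, given its eigenvalues $\alpha\ge\beta$, the matrix $\mathbf{A}$ has Haar eigenvectors, and $A_{11}$ is uniform on $[\beta,\alpha]$.

We have $\beta\le T\le A_{11}\le\alpha$. The conditional probability of $T>t$ is thus $1$ if $t<\beta$ and $0$ if $t\ge\alpha$, whatever the value of $d$. Suppose $\beta\le t<\alpha$. For finite $d$, almost surely
\[
T=A_{11}-\frac{|A_{12}|^2}{A_{22}+d}=\frac{\alpha\beta+dA_{11}}{\alpha+\beta-A_{11}+d},
\]
while $T=A_{11}$ for $d=\infty$. Put $\theta_k=t/(t+d_k)$, so that $(d+\beta)/(d+t)=1-\theta_2+\theta_2\beta/t$. In both cases, $T>t$ is equivalent to
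\[
A_{11}>\alpha-(\alpha-t)(1-\theta_2+\theta_2\beta/t).
\]
This threshold lies in $[t,\alpha]$, so the conditional probability is
\[
\frac{\alpha-t}{\alpha-\beta}\Big(1-\theta_2+\theta_2\frac{\beta}{t}\Big).
\]
The law of $(\alpha,\beta)$ does not involve $d$. Hence $\Pr(T>t)$ is affine in $\theta_2\in[0,1]$, and by symmetry in each $\theta_k$.

A multi-affine function on a cube is the Bernoulli average of its values at the vertices. At a vertex with $b$ coordinates equal to $1$, exactly $b$ of the $d_k$ are zero and the rest are infinite. There $T$ has the law of $Z_b$. \hfill$\blacksquare$

\emph{Proof of Theorem \ref{th:dist}.} Take the singular value decomposition $\bSig^{1/2}\bF=\mathbf{V}\bLam^{1/2}\mathbf{U}^\dagger$, where $\bLam={\rm diag}(\lambda_1,\dots,\lambda_\ell)$ and $\mathbf{U}=[\mathbf{u}_1,\dots,\mathbf{u}_\ell]$. The matrix $\bW=\mathbf{V}^\dagger\bG^\dagger\bG\mathbf{V}$ has the law of the Gram matrix of $\bg_1,\dots,\bg_\ell$, and this law is invariant under unitary conjugation.

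Let $\mathbf{v}$ be the $i$th column of $\bLam^{-1/2}\mathbf{U}^\dagger$, which is nonzero because $[\bS]_{i,i}>0$. With $w_{i0}=1-\sum_{j\ge1}w_{ij}$,
\[
\frac{1}{1+\gamma_i}=w_{i0}+\mathbf{v}^\dagger(\bLam^{-1}+\bW)^{-1}\mathbf{v},\qquad
m_i(y)=w_{i0}+\mu(y),
\]
where
\[
\mu(y)=\mathbf{v}^\dagger(\bLam^{-1}+y\bI)^{-1}\mathbf{v}=\sum_{j=1}^\ell\frac{w_{ij}}{1+\lambda_jy}.
\]
Thus $m_i$ decreases strictly from $1$ to $w_{i0}$, and $1/(1+\gamma_i)>w_{i0}$. This proves the assertion about the threshold.

The event in (\ref{eq:dist}) is $\mathbf{v}^\dagger(\bLam^{-1}+\bW)^{-1}\mathbf{v}<\mu(t)$. Equivalently,
\[
\bW+\mathbf{D}\succ\mathbf{0},\qquad\mathbf{D}=\bLam^{-1}-\mathbf{v}\mathbf{v}^\dagger/\mu(t).
\]
By the matrix determinant lemma,
\begin{align}
\det(\mathbf{D}+y\bI)&=\Big(1-\frac{\mu(y)}{\mu(t)}\Big)\prod_{j=1}^\ell\Big(y+\frac1{\lambda_j}\Big)\nonumber\\
&=\frac{y-t}{\mu(t)\det\bLam}\sum_{j=1}^\ell\frac{w_{ij}\lambda_j}{1+\lambda_jt}\prod_{k\ne j}(1+\lambda_ky).\label{eq:char}
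\end{align}
So $-t$ is an eigenvalue of $\mathbf{D}$. The other eigenvalues $d_2,\dots,d_\ell$ are positive, since $\mathbf{D}$ is a rank-one perturbation of a positive definite matrix.

By invariance we may replace $\mathbf{D}$ by ${\rm diag}(-t,d_2,\dots,d_\ell)$. The Schur complement of the lower block of $\bW+\mathbf{D}$ is then distributed as $T-t$, with $T$ as in (\ref{eq:T}). By Lemma \ref{le:mix}, the required probability is $E[\Phi_{\tilde K}(t)]$.

It remains to identify $\tilde K$. Cancel $y-t$ in (\ref{eq:char}), put $y=tz$, and divide by the value at $z=1$. This gives
\[
E[z^{\tilde K}]=\prod_{k=2}^\ell\frac{d_k+tz}{d_k+t}
=\sum_{j=1}^\ell\pi_j\prod_{k\ne j}\frac{1+\lambda_ktz}{1+\lambda_kt}
=\sum_{j=1}^\ell\pi_jE[z^{K-B_j}],
\]
where the $\pi_j$ sum to one and are proportional to $w_{ij}\lambda_j(1+\lambda_jt)^{-2}$. Hence $E[\Phi_{\tilde K}(t)]=\sum_j\pi_jP_j(t)$, which is (\ref{eq:dist}). \hfill$\blacksquare$

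\section{Proof of Theorem \ref{th:dir}}\label{ap:dir}

Fix $t$, set $\lambda_0=0$, and define $w_{i0}$ as above. Put $x_j=1/(1+\lambda_jt)$ for $j\ge0$, $y_j=\lambda_jx_jP_j(t)$ for $j\ge1$, and $y_0=0$.

If $\lambda_j\ge\lambda_k>0$, then $K-B_j$ is stochastically smaller than $K-B_k$, so $P_j(t)\ge P_k(t)$. Hence $x_j$ decreases and $y_j$ increases with $\lambda_j$. Both do so strictly whenever $\Phi_0(t)>0$, because then every $P_j(t)$ is positive. Since $m_i(t)=\sum_{j\ge0}w_{ij}x_j$, Chebyshev's sum identity gives
\[
m_i(t)\sum_jw_{ij}y_j-\sum_jw_{ij}x_jy_j=\sum_{j<k}w_{ij}w_{ik}(x_k-x_j)(y_j-y_k)\ge0 .
\]
The $i$th summand in (\ref{eq:rate}) is therefore at most $\sum_jw_{ij}y_j$. As $\sum_iw_{ij}=1$ for $j\ge1$, summing and integrating yields $I^{\rm mmse}(\bF)\le J(\lambda_1,\dots,\lambda_\ell)$.

Since $\Phi_0(t)>0$ for small $t$, equality requires that each coordinate vector lie in a single eigenspace of $\bS$. This means that $\bS$ is diagonal, and the converse is Corollary \ref{co:rate}.

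The last step follows the argument used for known channels in \cite{palomar}. The trace of a product of two positive semidefinite matrices is at least the sum of the products of their oppositely ordered eigenvalues. Thus
\[
{\rm tr}(\bF^\dagger\bF)={\rm tr}\big(\bSig^{-1}\,\bSig^{1/2}\bF\bF^\dagger\bSig^{1/2}\big)\ge\sum_{j=1}^\ell\lambda_j/\sigma_j .
\]
The eigenbeamformer with $p_j=\lambda_j/\sigma_j$ is therefore admissible, and its rate is $J(\lambda_1,\dots,\lambda_\ell)$. The maximum in (\ref{eq:dir}) exists by continuity. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:power}}\label{ap:power}

Here and below we use three standard facts (see \cite{karlin,hlp}).
\begin{enumerate}
\item Convolution preserves log-concavity, both for functions and for sequences without internal zeros.
\item Multiplying a probability distribution by a nondecreasing function, and normalizing, makes it stochastically larger.
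\item If $\sum_{b=0}^rc_bx^b$ has positive coefficients and only real zeros, then $c_b/\binom rb$ is log-concave (Newton's inequalities).
\end{enumerate}

By Theorem \ref{th:dir}, $\bF$ is optimal exactly when $\bF^\dagger\bF$ is diagonal and its nonzero entries, padded with zeros, maximize $J(p_1,\dots,p_{N_t})$. A maximizer uses full power, since scaling all powers up increases every nonzero SINR. It thus suffices to show that no maximizer has $p_1>p_2>0$.

We vary two powers with their sum fixed. This device was used for Bernoulli sums by Hoeffding \cite{hoeffding} and for outage probabilities by Abbe, Huang and Telatar \cite{abbe}. The concluding sign-change argument is of the kind developed in \cite{karlin}.

\emph{Step 1: Reduction to one variable.} Fix $p_3,\dots,p_{N_t}$ and $s=p_1+p_2$, and let $q=p_1p_2\in(0,s^2/4)$. Put $\phi_k(t)=k\Phi_{k-1}(t)$ for $1\le k\le n$, and $\phi_k=0$ otherwise. With $K'=\sum_{j\ge3}B_j$, define
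\[
A_l(t)=E[\phi_{K'+l}(t)],\qquad D(t)=1+st+qt^2 .
\]
By (\ref{eq:J}),
\[
J(q)=\int_0^\infty\frac{A_0+stA_1+qt^2A_2}{D}\,\frac{{\rm d}t}{t}.
\]
Setting $\psi=(1+st)A_2-A_0-stA_1$ and $h=t^2/D$, we get
\begin{align}\label{eq:der}
J'(q)=\int_0^\infty\frac{t\,\psi}{D^2}\,{\rm d}t,\qquad
J''(q)=-2\int_0^\infty\frac{t\,\psi}{D^2}\,h\,{\rm d}t .
\end{align}
Differentiation under the integral is justified by $0\le A_l\le n\Phi_0$, $h\le1/q$ and $\int\Phi_0=E[Z_0]<\infty$.

\emph{Step 2: $A_2/A_1$ is nonincreasing and $A_0/A_1$ is nondecreasing on $(0,t^*)$.} Write $e_k=e_k(p_3,\dots,p_{N_t})$, so that $\Pr(K'=k)$ is proportional to $e_kt^k$. On $(0,t^*)$ we have $A_1>0$, and
\[
\nu_k(t)=\Pr(K'=k)\,\phi_{k+1}(t)/A_1(t)
\]
is a probability distribution on $\{k\le n-1:e_k>0\}$. On this set,
\[
\frac{\nu_k}{\nu_{k-1}}=\frac{e_k}{e_{k-1}}\,\frac{k+1}{k}\,t\,\eta_k(t).
\]
By (R3), $\nu(t)$ is stochastically nondecreasing in $t$.

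For $1\le k\le n$, let $\kappa_k=\phi_{k+1}/\phi_k$. Then $\kappa_k=\frac{k+1}{k}\eta_k$ for $k<n$, and $\kappa_n=0$. By (R1) and (R2), $\kappa_k(t)$ is nonincreasing in both $k$ and $t$. Now
\[
\frac{A_2}{A_1}=\sum_{k\ge0}\nu_k\kappa_{k+1},\qquad
\frac{A_0}{A_1}=\sum_{k=1}^{n-1}\frac{\nu_k}{\kappa_k}+\nu_{n-1}\frac{t\,e_n}{e_{n-1}},
\]
where the last term is present only if $e_n>0$. The first ratio is the $\nu(t)$-mean of a function nonincreasing in $k$ and $t$. The second is the $\nu(t)$-mean of a function nondecreasing in $k$ and $t$. The claim follows.

\emph{Step 3: $\psi$ changes sign at most once.} The sequence $(\phi_k)$ is log-concave because $\kappa_k$ is nonincreasing, and the distribution of $K'$ is log-concave. Hence $A_0A_2\le A_1^2$. On $(0,t^*)$,
\begin{align}\label{eq:psi}
\frac{\psi}{(1+st)A_1}=\frac{A_2}{A_1}-1+\frac{1-A_0/A_1}{1+st}.
\end{align}
Where $A_0>A_1$, we have $A_2<A_1$, and (\ref{eq:psi}) is negative. By Step 2, the set where $A_0\le A_1$ is an initial interval, and (\ref{eq:psi}) is nonincreasing on it. Also $\psi=0$ for $t\ge t^*$. So there is a $t_0\in[0,\infty]$ with $\psi\ge0$ for $t<t_0$ and $\psi\le0$ for $t>t_0$.

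Moreover, $\psi$ is nonzero near the origin. Indeed, $\psi(t)\to2$ as $t\to0$ if $n\ge2$, and $\psi<0$ on $(0,t^*)$ if $n=1$.

\emph{Step 4: Conclusion.} The function $h=1/(t^{-2}+st^{-1}+q)$ is strictly increasing, with $h(0)=0$ and $h(\infty)=1/q$. If $J'(q)=0$, then (\ref{eq:der}) and Step 3 give
\[
J''(q)=2\int_0^\infty\frac{t\,\psi(t)}{D(t)^2}\big(h(t_0)-h(t)\big)\,{\rm d}t>0 .
\]
Thus $J$ has no local maximum in $(0,s^2/4)$, and no maximizer has $p_1>p_2>0$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{pr:corr}}\label{ap:corr}

Write $N=N_r$. The law of $Z_b$ does not depend on $N_t$, so we may take $N_t$ as large as we like and treat all $b<N$. For $b\ge N$ we have $\Phi_b=0$.

\emph{The tails.} Fix $x>0$ and apply Lemma \ref{le:mix} with $M$ interferers and $d_k=M/x$. As $M\to\infty$, the law of large numbers gives $T\to\bg_1^\dagger(\bI+x\mathbf{R})^{-1}\bg_1$, while $\tilde K$ converges in law to a Poisson variable of mean $xt$. With $X_j$ independent unit exponentials, we obtain
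\begin{align}\label{eq:gen}
\Psi(x,t):=\Pr\Big(\sum_{j=1}^N\frac{X_j}{a_j+x}>t\Big)=e^{-xt}\sum_{b=0}^{N-1}\Phi_b(t)\frac{(xt)^b}{b!}.
\end{align}
View the summands as successive waiting times. The probability that exactly $j<N$ of them are complete at time $t$ is $e^{-xt}f_{j+1}(t)\prod_{i\le j}(x+a_i)$. Summing over $j$ and comparing coefficients of $x^b$ proves (\ref{eq:corr}). In particular $t^*=\infty$.

We need one consequence of Newton's inequalities. Let $C(x)=\sum_bC_bx^b$ be a product of factors $x+a_i$, and let $1\le b\le\deg C+1$. Since $C_{b-1}^2\ge C_bC_{b-2}$, the ratio of consecutive coefficients of $(x+a)C(x)$ satisfies
\begin{align}\label{eq:med}
\frac{aC_b+C_{b-1}}{aC_{b-1}+C_{b-2}}\ \text{ is nonincreasing in $a>0$ and at least }\ \frac{C_b}{C_{b-1}}.
\end{align}

\emph{Condition (R3).} Let $c_{j,b}$ be the coefficient of $x^b$ in $\prod_{i\le j}(x+a_i)$. By (\ref{eq:corr}), $t\eta_b(t)/b$ is the mean of $c_{j,b}/c_{j,b-1}$ under weights proportional to $c_{j,b-1}f_{j+1}(t)$, $b-1\le j<N$. By (\ref{eq:med}), the averaged quantity is nondecreasing in $j$. Each $f_j$ is log-concave, so
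\[
\frac{f_{j+1}(t)}{f_j(t)}=\int_0^te^{-a_{j+1}u}\,\frac{f_j(t-u)}{f_j(t)}\,{\rm d}u
\]
is nondecreasing in $t$. The weights therefore increase stochastically with $t$, and (R3) follows.

\emph{Condition (R1).} Let $\chi_j(x)=\prod_{i\ne j}(x+a_i)=\sum_b\chi_{j,b}x^b$, and let $\tilde f_j>0$ be the convolution of $f_N$ with $e^{-a_jt}$. The Laplace transform of $\Psi$ in $t$ is
\[
\frac1z\Big(1-\prod_{i=1}^N\frac{a_i+x}{z+a_i+x}\Big).
\]
Differentiating in $a_j$ and inverting gives $-\partial_{a_j}\Psi=e^{-xt}\tilde f_j(t)\chi_j(x)$. By (\ref{eq:gen}), this says that $-\partial_{a_j}\Phi_b=b!\,t^{-b}\tilde f_j\chi_{j,b}$.

Now $\partial_x\Psi=\sum_j\partial_{a_j}\Psi$. Also $t\Phi_b'=\sum_ja_j\partial_{a_j}\Phi_b$, because $\Phi_b$ depends only on $ta_1,\dots,ta_N$. With $\delta_b=\Phi_b-\Phi_{b+1}$, these two relations give
\begin{align}\label{eq:delta}
\delta_b=\frac{b!}{t^{b+1}}\sum_j\tilde f_j\chi_{j,b},\qquad
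-\Phi_b'=\frac{b!}{t^{b+1}}\sum_ja_j\tilde f_j\chi_{j,b}.
\end{align}
The polynomial $\sum_j\tilde f_j\chi_j(x)$ has only real zeros, since $\sum_j\tilde f_j/(x+a_j)$ has nonzero imaginary part off the real axis. By Newton's inequalities, $(N-1-b)!\,\delta_b$ is log-concave in $b$, and hence so is $\delta_b$. It follows that $\Phi_b/\delta_b=\sum_{l\ge0}\delta_{b+l}/\delta_b$ is nonincreasing in $b$. Since $\eta_{b+1}=1-\delta_b/\Phi_b$, this is (R1).

\emph{Condition (R2).} By (\ref{eq:delta}), $-\Phi_b'/\Phi_b=(\delta_b/\Phi_b)\,\bar a_b$, where $\bar a_b$ is the mean of $a_j$ under weights proportional to $\tilde f_j\chi_{j,b}$. For $j\ne k$, we have $\chi_j=(x+a_k)C$ and $\chi_k=(x+a_j)C$ with the same $C$. By (\ref{eq:med}), $\chi_{j,b}/\chi_{j,b-1}$ is therefore nondecreasing in $a_j$, so $\bar a_b\ge\bar a_{b-1}$. Both factors of $-\Phi_b'/\Phi_b$ are thus nondecreasing in $b$, which gives $(\ln\eta_b)'\le0$. \hfill$\blacksquare$

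\section{Proof of Proposition \ref{pr:prod}}\label{ap:prod}

Let $b<n$. For a single factor, condition on columns $2,\dots,b+1$. Then $Z_b$ is the squared norm of a projection onto a subspace of dimension $n_{l-1}-b$. The projected vector is standard Gaussian or, for a unitary corner, uniform on the unit sphere of $\mathbb{C}^{r_l-b}$. This gives the Gamma and Beta laws.

For a product, $Z_b$ is distributed as the squared modulus of the last diagonal entry in the QR factorization of the first $b+1$ columns. Factor these columns of $\bG_M$, absorb the isometry into $\bG_{M-1}$ by invariance, and repeat. The triangular factors are independent and their diagonal entries multiply. This proves the product law and shows that the rank is $n$.

Consequently $Y_b=\ln Z_b$ has density proportional to $e^{-bx}v(x)$, where $v$ does not depend on $b$. It is a convolution of functions of the forms
\[
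\exp(n_{l-1}x-e^x)\qquad\text{and}\qquad e^{n_{l-1}x}(1-e^x)^{r_l-n_{l-1}-1}\,\mathbf{1}_{\{x<0\}},
\]
so it is log-concave. All the $Y_b$ have the same support $(-\infty,\ln t^*)$.

Fix $b$ and $y=\ln t<\ln t^*$. Write $Y=Y_b$, and let $Y^y$ denote $Y$ conditioned on $Y>y$. Whenever $0\le b\pm1<n$,
\begin{align}\label{eq:tilt}
\frac{\Phi_{b\pm1}(t)}{\Phi_b(t)}=\frac{E[e^{\mp Y^y}]}{E[e^{\mp Y}]}.
\end{align}
Since $Y^y$ increases stochastically with $y$, (R2) follows. Log-concavity makes $\Lambda(x)=-\ln\Pr(Y>x)$ convex, so $Y^y-y$ decreases stochastically with $y$. As $t\eta_{b+1}(t)$ is proportional to $E[e^{-(Y^y-y)}]$, (R3) follows.

Finally, the map $\tau(x)=\Lambda^{-1}(\Lambda(x)+\Lambda(y))$ sends the law of $Y$ to that of $Y^y$. It satisfies $\tau(x)\ge x$, and so $0\le\tau'(x)=\Lambda'(x)/\Lambda'(\tau(x))\le1$. Let $\tilde Y$ be an independent copy of $Y$. Multiplying the two cases of (\ref{eq:tilt}) gives
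\[
\frac{\eta_{b+1}}{\eta_b}=\frac{E\cosh(\tau(Y)-\tau(\tilde Y))}{E\cosh(Y-\tilde Y)}\le1,
\]
which is (R1). \hfill$\blacksquare$

\end{document}
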